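\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\cd}{{\mathcal D}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\xen}[1]{X^{(n)}_{#1}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title[Dating mutations in coalescents that stay infinite]{Dating mutations in the Bolthausen-Sznitman coalescent and in all $\Lambda$-coalescents that stay infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $n$ sequences from one non-recombining locus, whose genealogy is a $\Lambda$-coalescent with a fixed mutation rate. We prove that the age of the group of carriers of each mutation can be estimated consistently as $n\to\infty$ if and only if the coalescent stays infinite. The ages of the mutations themselves can be estimated consistently if and only if, in addition, there is no dust. No regularity of $\Lambda$ is needed. For the Bolthausen-Sznitman coalescent the optimal error is of order $1/\log n$, as it would be if the whole tree were known. As an application, we show that when the coalescent stays infinite, a single locus determines the time and the size of every past reproduction event.
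\end{abstract}

\maketitle

\section{Introduction and main results}

A mutation found in a sample of DNA sequences arose at a definite moment, and estimating that moment is a classical problem of population genetics \cite{KO73, GT99, WD99}. At a locus without recombination, the sequences show which individuals share each mutation, but they contain no dates. The only clock is provided by the other mutations. It is a coarse one, since an ancestral line collects a Poisson number of mutations whose mean per unit of time does not grow with the sample. We ask whether the uncertainty can nevertheless be removed by sequencing more individuals, all at the same locus and at the same time.

The answer depends on the genealogy. Our main example is the Bolthausen-Sznitman coalescent \cite{BS98}, which describes the ancestry of many rapidly adapting populations \cite{BDMM07, BBS13, NH13}. It belongs to the class of $\Lambda$-coalescents of Pitman \cite{Pit99} and Sagitov \cite{Sag99}. Let $\Lambda$ be a finite measure on $[0,1]$ with total mass $|\Lambda|>0$ and $\Lambda(\{1\})=0$. The $\Lambda$-coalescent $(\Pi_t,t\ge0)$ starts from the partition of $\N$ into singletons. When its restriction $\Pi^{(n)}$ to $[n]=\{1,\dots,n\}$ has $b$ blocks, each group of $l\ge2$ of them merges at rate
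\[
\lambda_{b,l}=\int_{[0,1]}p^{l-2}(1-p)^{b-l}\Lambda(dp).
\]
Kingman's coalescent corresponds to $\Lambda=\delta_0$, and the Bolthausen-Sznitman coalescent to the Lebesgue measure. The number $\xen t$ of blocks of $\Pi^{(n)}_t$ decreases at mean speed $\gamma(\xen t)$, where
\[
\gamma(x)=\int_{[0,1]}\big(xp-1+(1-p)^x\big)\frac{\Lambda(dp)}{p^2}.
\]
Either $\Pi_t$ has a.s. finitely many blocks for all $t>0$, and the coalescent \emph{comes down from infinity}, or it has a.s. infinitely many for all $t$, and it \emph{stays infinite} \cite{Pit99}. By Schweinsberg's criterion \cite{Sch00}, the second case occurs if and only if
\begin{equation}\label{eq:inf}
\int_2^\infty\frac{dx}{\gamma(x)}=\infty.
\end{equation}
The coalescent has \emph{dust} if $\int_{[0,1]}p^{-1}\Lambda(dp)<\infty$, and it then stays infinite. Without dust, $\Pi_t$ has a.s. no singletons for each $t>0$ \cite{Pit99}.

A good deal is known about the numbers of mutations in these trees. For the Bolthausen-Sznitman coalescent, Dhersin and M\"ohle \cite{DM13} showed that the external branches have total length about $n/\log n$, and Kersting, Pardo and Siri-J\'egousse \cite{KPS14} proved that the internal ones have total length about $n/(\log n)^2$. Diehl and Kersting \cite{DK19} obtained laws of large numbers for the total and external lengths of all coalescents without dust. Less is known about dates. The conditional law of ages given a finite sample can be approximated numerically, see \cite{GT99} for Kingman's coalescent and \cite{BBS11} for $\Lambda$-coalescents, and Eldon \cite{Eld12} studied the age of an allele given its frequency. Koskela, Jenkins and Span\`o \cite{KJS18} proved that inference of $\Lambda$ from a contemporaneous sample is inconsistent when there are finitely many types. Freund \cite{Fre20}, returning to a question of Felsenstein \cite{Fel06}, suggested that the sample size matters more under multiple mergers than under Kingman's coalescent. We are not aware of an earlier consistency result for ages.

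The results on branch lengths make consistency look unlikely. In the Bolthausen-Sznitman coalescent nearly all mutations have an age of order $1/\log n$. Only about $n^{e^{-t}}$ of them are older than $t$, and for $t>\log 2$ this is less than the Poisson fluctuation of the total number. We shall see that all of them can be dated in the limit.\\

Let mutations fall on each block at rate $\mu>0$, and let each mutation have an independent uniform \emph{site} in $[0,1]$. This is the infinite sites model. As usual in ancestral inference, $\Lambda$ and $\mu$ are taken as known. We write $a(m)$ for the age of a mutation $m$ and $A(m)\subset\N$ for the block on which it falls, that is, its set of carriers. For $A\subset\N$, let
\[
\tau(A)=\inf\{t\ge0: A\text{ is contained in a block of }\Pi_t\}
\]
be the age of the most recent common ancestor of $A$. Thus $\tau(A(m))\le a(m)$.

We say that $m$ \emph{segregates} in $[n]$ if $A(m)\cap[n]$ is neither empty nor equal to $[n]$. The first $n$ sequences reveal the sites of these mutations and the sets $A(m)\cap[n]$. Let $\cd_n$ be the $\sigma$-field generated by these data, and let $\cd_\infty=\sigma(\bigcup_n\cd_n)$. We list the segregating mutations as $m_1,m_2,\dots$, ordered by the first $n$ for which they segregate and then by site, and we put
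\[
a_i=a(m_i),\qquad \tau_i=\tau(A(m_i)).
\]
A random variable is \emph{determined by the sequences} if it is a.s. equal to a $\cd_\infty$-measurable one. By martingale convergence this means that its conditional law given $\cd_n$ converges a.s. to the point mass at the true value. It is also equivalent to the existence of a consistent estimator. Our main result is the following dichotomy.

\begin{theo}\label{th:main}
Let $\Lambda(\{1\})=0$, $\mu>0$ and $i\ge1$.
\begin{enumerate}
\item[(i)] If the coalescent stays infinite, then $\tau_i$ is determined by the sequences. If moreover it has no dust, then $a_i=\tau_i$ a.s., so that $a_i$ is determined by the sequences.
\item[(ii)] If the coalescent comes down from infinity, then the conditional laws of $\tau_i$ and of $a_i$ given $\cd_\infty$ have a.s. no atoms. The same holds for $a_i$ if the coalescent has dust.
\end{enumerate}
\end{theo}

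In the Bolthausen-Sznitman case we also find the best possible rate.

\begin{theo}\label{th:rate}
For the Bolthausen-Sznitman coalescent, let $\hat a_i^{(n)}$ be a median of the conditional law of $a_i$ given $\cd_n$. Then the sequence
\[
(\log n)\big(\hat a^{(n)}_i-a_i\big),\qquad n\ge2,
\]
is tight. On the other hand, any estimators $\tilde a^{(n)}$ based on $\cd_n$, or even on $\cd_n$ and the whole tree $\Pi^{(n)}$, satisfy
\[
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\P\Big(\big|\tilde a^{(n)}-a_i\big|\le\frac{\varepsilon}{\log n}\Big)=0.
\]
\end{theo}

The $Beta(2-\alpha,\alpha)$-coalescents have dust for $\alpha<1$ and come down from infinity for $\alpha>1$, as does Kingman's coalescent. Theorem \ref{th:main} therefore singles out the case $\alpha=1$.

\begin{cor}
Among the $Beta(2-\alpha,\alpha)$-coalescents with $0<\alpha<2$, the Bolthausen-Sznitman coalescent is the only one in which the age of a mutation can be estimated consistently from a single locus.
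\end{cor}

The difficult part of Theorem \ref{th:main} is (i) without dust, and its proof rests on external lengths. If we choose $q$ carriers of a mutation, the external length of their tree is at most $q$ times the age of the mutation. For large $q$ this length can be read from the number of mutations carried by exactly one of the $q$ individuals, which gives a lower bound on the age. This is a variant of the familiar dating by average mutation counts, see for instance \cite{TPSOF00}. The bound is sharp only if the chosen individuals are as distantly related as possible, and randomly chosen ones are not. We find suitable individuals by induction. Disjoint groups that are known to be older than $h$ have distinct ancestors up to time $h$. Taking one individual from each, we can recognize groups that are slightly older than $h$, and so on. Each round gains a little time and reduces the number of available groups, and \eqref{eq:inf} ensures that the gains add up to any prescribed age. The construction serves to prove consistency of the conditional law, and we make no claim about its accuracy at realistic sample sizes.

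Section \ref{sec:proofs} contains this construction and the proofs of both theorems. In Section \ref{sec:app} we deduce that, when the coalescent stays infinite, the sequences determine the times and sizes of all reproduction events in the history of the population.

\section{Proofs}\label{sec:proofs}

If the coalescent stays infinite, then $\Lambda(\{0\})=0$ and we use the Poisson construction of \cite{Pit99}. Put $\nu(dp)=p^{-2}\Lambda(dp)$. The \emph{events} $(t,p)$ form a Poisson process with intensity $dt\otimes\nu(dp)$. At an event of size $p$, each integer tosses a coin with success probability $p$. A block is \emph{hit} if the coin of its least element is a success, and all blocks that are hit merge. Similarly, each block uses a Poisson process of mutations attached to its least element. We denote by $\cf_t$ the $\sigma$-field generated by the events, coins and mutations up to time $t$. A block followed through time is called a \emph{lineage}.

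In Sections \ref{sec:scales} and \ref{sec:tests} we assume that the coalescent stays infinite, that it has no dust, and that
\begin{equation}\label{eq:trunc}
\Lambda\big((1-\varepsilon_0,1]\big)=0\quad\text{for some }\varepsilon_0>0.
\end{equation}
The last assumption is removed in Section \ref{sec:main}. We fix a time horizon $T$. The positive constants $c$ and $C$ may change from line to line and depend only on $\Lambda$, $\mu$ and $T$. The parameters $u$, $U$ and $y$ are always assumed to exceed a sufficiently large constant of this kind.

\subsection{Scales}\label{sec:scales}

Let
\[
k(u)=\int\min(1,pe^u)\,p\,\nu(dp).
\]
A given lineage merges with one of at most $e^u$ other lineages at rate at most $k(u)$. Comparing integrands, we have
\begin{equation}\label{eq:gk}
c\,x\,k(\log x)\le\gamma(x)\le x\,k(\log x),\qquad x\ge2.
\end{equation}
Our assumptions thus say that $k(u)\uparrow\infty$ and $\int^\infty du/k(u)=\infty$. Moreover $k(u)\le|\Lambda|e^u$, and $k$ is absolutely continuous with density $k'(u)=e^u\Lambda((0,e^{-u}))$. In particular,
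\begin{equation}\label{eq:kprime}
k'(v)\ge e^{v-x}k'(x)\qquad\text{for }v\le x.
\end{equation}

We work in ranges where $k$ is almost constant. A \emph{scale} is a pair $(u,d)$ such that
\begin{equation}\label{eq:scale}
(\log u)^2\le d\le\frac u{100},\qquad k(u)\le u^2,\qquad k(u+d)-k(u-9d)\le\frac{k(u)}{d^2}.
\end{equation}
Note that $e^{cd}$ exceeds any fixed power of $u$. To a scale we associate
\[
\Delta=\frac d{k(u)},\qquad p_0=e^{8d-u},\qquad R=\nu((p_0,1)),\qquad \bar k=\int_{(p_0,1)}p\,\nu(dp).
\]
For $p\le p_0$ we have $\min(1,pe^{u-9d})\le\frac12\min(1,pe^{u+d})$, and also $p/p_0\le\min(1,pe^u)$. Hence
\begin{equation}\label{eq:small}
\int_{(0,p_0]}\min(1,pe^{u+d})\,p\,\nu(dp)\le\frac{2k(u)}{d^2},\qquad\Lambda((0,p_0])\le p_0k(u).
\end{equation}
The first bound and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:big}
\frac{k(u)}2\le\bar k\le k(u),\qquad R\ge\frac{\bar k^2}{|\Lambda|}.
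\end{equation}

A \emph{chain} consists of scales $(u_j,d_j)$ and numbers $y_j\le u_j-d_j$, $1\le j\le J$, with the following two properties. First, with $w_j=\min(1/k(y_j),\Delta_j)$,
\begin{equation}\label{eq:ch1}
R_jw_j\ge y_j^4e^{y_j}k(u_j),\qquad1\le j\le J.
\end{equation}
Second, for $j<J$,
\begin{equation}\label{eq:ch2}
y_j\ge u_{j+1}+2d_{j+1},\qquad k(y_j)-k(u_{j+1}+d_{j+1})\ge e^{-d_{j+1}}k(y_j).
\end{equation}
Thus $u_1>y_1>u_2>\dots>y_J$, with gaps of at least one, and $w_j\ge1/k(u_j)$. We call $y_J$ the \emph{level} of the chain and $\sum_j\Delta_j$ its \emph{span}. The next lemma is the only place in the construction where \eqref{eq:inf} is used.

\begin{lem}\label{lem:chain}
For every large $y$ there is a chain with level $y$ and span at least $T$.
\end{lem}

\begin{proof}
We first work inside an interval $[U/2,U]$ such that $k(U)\le U^2/4$. The function $\ell=\log k$ increases by at most $2\log U$ on it. Let $d_*=100(\log U)^2$ and cut $[U/2,U]$ into intervals $I_l=[t_l,t_{l+1}]$, where $t_0=U/2$ and
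\[
t_{l+1}=U\wedge\inf\big\{t\ge t_l+d_*:\ell(t)-\ell(t_l)\ge U^{-2}\big\}.
\]
Call $I_l$ \emph{flat} if $|I_l|\ge d_*$ and $\ell$ increases by at most $|I_l|^{-2}$ on it. Every interval longer than $d_*$ is flat, and at most $1+2d_*^2\log U$ intervals are not flat. So the latter have total length $o(U)$. A flat interval $I$ defines a scale, with $u$ its midpoint and $d=|I|/100$.

If $|I_0|\ge U/4$, we select the interval $I_0$ alone. Otherwise we select either the flat intervals with odd $l$ or those with even $l\ge2$, in such a way that their total length is at least $U/10$. In both cases the selected scales satisfy
\begin{equation}\label{eq:span}
\sum\Delta\ge\frac U{1000\,k(U)}.
\end{equation}

In the second case, let $(u,d)$ come from a selected interval $I_l$. Since $\ell$ increases by at least $U^{-2}$ on $I_{l-1}$, there is $x\in I_{l-1}$ with $k'(x)\ge U^{-3}k(x)$. We attach to $(u,d)$ the number $y_*=x-20\log U$. We have $\Lambda((0,e^{-x}))\ge e^{-x}U^{-3}$, while \eqref{eq:small} and $x\le u-50d$ give $\Lambda((0,p_0])\le e^{-x-42d}U^2$. Therefore
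\begin{equation}\label{eq:Rlarge}
R\ge e^{2x}\Lambda((p_0,e^{-x}))\ge\tfrac12e^xU^{-3}=\tfrac12e^{y_*}U^{17},
\end{equation}
and \eqref{eq:ch1} follows. If $(u',d')$ is the next selected scale below, then $x\ge u'+50d'$, so that $y_*-1\ge u'+2d'$. By \eqref{eq:kprime},
\[
k(y_*)-k(y_*-1)\ge e^{-1}U^{-23}k(y_*),
\]
and \eqref{eq:ch2} follows.

For the lowest selected scale in $[U/2,U]$ we need more freedom. We claim that, if any large $y_*\le U/2$ is attached to it, then
\begin{equation}\label{eq:free}
\frac{Rw}{k(u)}\ge cR^{1/4}e^{-y_*}.
\end{equation}
In the second case, $R\ge e^{U/3}$ by \eqref{eq:Rlarge}, so that $Rw/k(u)\ge R/U^4\ge R^{1/4}$. In the first case $d\ge U/400\ge\sqrt{k(u)}/200$, whence $w\ge ce^{-y_*}k(u)^{-1/2}$, and $R^{3/4}\ge ck(u)^{3/2}$ by \eqref{eq:big}. This proves \eqref{eq:free}. By \eqref{eq:big}, $R\to\infty$ as $U\to\infty$. So for large $U$ we may attach the prescribed level $y$ to the lowest scale.

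We now let $U$ run over the powers of two. Since $\int^\infty du/k(u)=\infty$, we have $\sum_UU/k(U)=\infty$. If the terms are unbounded, a single $U$ suffices by \eqref{eq:span}. Suppose that they are bounded, and call $U$ \emph{rising} if $k(2U)\ge\frac32k(U)$. After a value that is not rising, the next term is larger by a factor of at least $4/3$. Hence there are infinitely many rising values, and the sum over them diverges. It still diverges after we discard those with $k(U)>U^2/4$. Among the remaining values we keep every tenth one, in a residue class with divergent sum. We then take finitely many consecutive kept values, all large, whose scales have total span at least $T$. The lowest scale of all receives the level $y$.

It remains to link two consecutive kept values $U'<U$. We attach $y_*=2U'$ to the lowest scale in $[U/2,U]$. Condition \eqref{eq:ch2} holds because $U'$ is rising. There is a rising $U''$ with $64U'\le U''\le U/16$, and
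\[
2\le k(2U'')-k(U'')\le e^{-U''}R+e^{2U''}\Lambda((0,p_0]).
\]
The last term is at most one, by \eqref{eq:small} and $p_0\le e^{-0.46U}$. Thus $R\ge e^{U''}\ge e^{32y_*}$, and \eqref{eq:free} gives \eqref{eq:ch1}.
\end{proof}

Next, we need a subsample with about $e^u$ ancestors at a given time $h$. As in \cite{BBL10}, we use the function $\Phi(x)=\int_2^xdz/\gamma(z)$. Let $n(u,h)$ be the integer part of the solution $x$ of $\Phi(x)=\Phi(e^u)+h$.

\begin{lem}\label{lem:count}
Let $(u,d)$ be a scale, $n=n(u,h)$, $0\le s\le\Delta/2$ and $h+s\le T$. Then
\[
\P\big(\xen h>e^{u+d}\big)\le e^{-d}\qquad\text{and}\qquad\P\big(\xen{h+s}<e^{u-d}\big)\le Ce^{-cd}.
\]
\end{lem}

\begin{proof}
Since $\gamma$ is convex, $\frac d{dt}\E[\xen t]\le-\gamma(\E[\xen t])$. Hence $\E[\xen h]\le e^u$, and the first bound follows.

For the second, recall from \cite[Section 2]{DK19} that $\gamma(x)/x$ increases and $\gamma(x)/(x(x-1))$ decreases. Put $z=e^{u-d}$, $\lambda=\gamma(z)/z$ and $f=e^{-\lambda\Phi}$. From a state $x\ge z$, an event of size $p$ leads to $x(1-\xi)$, where $x\xi$ has the law of $(\Bin(x,p)-1)^+$. We have
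\begin{equation}\label{eq:xi}
\int\E[\xi]\,\nu(dp)=\frac{\gamma(x)}x,\qquad\E[\xi^2]\le p^2.
\end{equation}
By \eqref{eq:trunc} and Hoeffding's inequality,
\[
\P(\xi>1-\varepsilon_0/2)\le Cp^2\,\P\big(\Bin(x-2,p)\ge(1-\varepsilon_0/2)x-2\big)\le Cp^2e^{-cx}.
\]
Such jumps have total rate at most $Ce^{-cz}$, and we kill the process when one occurs. For the other jumps,
\[
\Phi(x)-\Phi(x(1-\xi))\le\frac{x\xi}{\gamma(x(1-\xi))}\le\frac{x\xi}{\gamma(x)}(1+C\xi).
\]
As $\lambda x/\gamma(x)\le1$, such a jump multiplies $f$ by at most $1+\lambda x\xi/\gamma(x)+C\xi^2$. By \eqref{eq:xi}, the process $e^{-(\lambda+C)t}f(\xen t)$, set to zero at the killing time and stopped when $\xen{}$ falls below $z$, is a supermartingale. It follows that
\[
\P\big(\xen{h+s}<z\big)\le C\exp\big(-\lambda(\Phi(n)-\Phi(z)-h-s)\big)+Ce^{-cz}.
\]
By \eqref{eq:gk} we have $\Phi(e^u)-\Phi(z)\ge\Delta$, so that $\Phi(n)-\Phi(z)-h-s\ge\Delta/2-1/\gamma(n)$. Since $ck(u)\le\lambda\le\gamma(n)$, the proof is complete.
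\end{proof}

\subsection{A sequence of tests}\label{sec:tests}

Fix $h\in(0,T]$ and a chain with span at least $T$. After deleting some of its first scales, which does not change the level, we may assume that
\[
\sum_{j=2}^J\Delta_j\le h\le\sum_{j=1}^J\Delta_j.
\]
Put $h_0=0$ and $h_j=h-\sum_{l>j}\Delta_l$ for $j\ge1$. Put also $n_j=n(u_j,h_{j-1})$ and $N=n_1=\lfloor e^{u_1}\rfloor$. As $\Phi(e^{u_l})-\Phi(e^{u_{l+1}})\ge\Delta_l$, we have $n_j\le N$. In this subsection, blocks and lineages are those of $\Pi^{(N)}$, at any time.

We choose disjoint subintervals of $[0,1]$ with lengths $1/2,u_1^{-2},\dots,u_J^{-2}$. Mutations with sites in these intervals are called \emph{red}, of \emph{colour} $1$, \dots, of \emph{colour} $J$. Given the tree, the different colours form independent Poisson processes. A \emph{red clade} is a set $A(m)\cap[N]$, where $m$ is red and segregates in $[N]$.

At each stage $j$ we have a family of disjoint blocks that meet $[n_j]$, which we call \emph{tags}. The tags of stage 1 are the singletons of $[N]$. The \emph{representative} of a tag is its least element. For a block $A$, let $q_j(A)$ be the number of tags of stage $j$ contained in $A$. If $q_j(A)\ge2$, consider the tree spanned by the representatives of these tags. Let $E_j(A)$ be its total external length, and let $M_j(A)$ be the number of mutations of colour $j$ on its external branches, that is, carried by exactly one of these representatives. We make the following definitions.
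\begin{itemize}
\item The block $A$ \emph{passes test $j$} if
\[
q_j(A)\ge u_j^8\qquad\text{and}\qquad M_j(A)\ge\mu u_j^{-2}\,q_j(A)\,\big(h_j+u_j^{-2}\big).
\]
\item The block $A$ is \emph{$j$-certified} if it passes test $j$ or contains a red clade that does.
\item For $j<J$, the tags of stage $j+1$ are the minimal sets among the $j$-certified red clades that meet $[n_{j+1}]$.
\end{itemize}
Two blocks are nested or disjoint, so the new tags are again disjoint. The tags and the outcomes of the tests are computed from $\cd_N$ alone.

For the analysis we also follow these objects in time. The tags of stage 1 are \emph{born} at time 0, and any other tag is born at the age of the youngest red mutation that defines it. The outcome of a test on $A$ depends only on tags strictly contained in $A$ and on mutations that occur before $A$ is formed. By induction on $j$, it is therefore known at time $t$ whether a block of $\Pi^{(N)}_t$ is $j$-certified, and the births of tags are adapted to $(\cf_t)$. No tag is born on a lineage that already contains a tag of the same stage.

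A lineage is \emph{$j$-marked} at time $t$ if it contains a block that passes test $j$ and has received a red mutation by time $t$. It then stays $j$-marked, and it is $j$-certified as long as it differs from $[N]$. (The block $[N]$ is also $j$-certified when it is $j$-marked, since it then passes the test or contains a red clade that does.) Let $\sigma_j$ be the first time at which at least $e^{y_j}$ lineages are $j$-marked. This is a stopping time.

The following proposition says that young blocks are not certified, whereas many lineages are certified shortly after time $h$.

\begin{prop}\label{prop:tests}
Let $y=y_J$. With probability at least $1-y^{-2}$, every $J$-certified block $A$ satisfies $\tau(A)>h$. Moreover,
\[
\P\Big(\sigma_J>h+\frac{201}{k(y)}\Big)\le\frac C{k(y)}+\frac C{(\log y)^2}.
\]
\end{prop}

The proof needs four lemmas. The first three concern a single stage $j$. In their proofs we drop the index $j$, write $k$ for $k(u_j)$, and write $h^-=h_{j-1}$ and $h^+=h_j$. Thus $0\le h^+-h^-\le\Delta$. Define the events
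\begin{align*}
G_j&=\big\{X^{(n_j)}_{h_{j-1}}\le e^{u_j+d_j}\text{ and no tag of stage $j$ is born before }h_{j-1}\big\},\\
G'_j&=G_j\cap\big\{\text{at least $e^{u_j-3d_j}$ tags of stage $j$ are born by time }h_j\big\}.
\end{align*}
The event $G_j$ belongs to $\cf_{h_{j-1}}$. On it there are at most $e^{u_j+d_j}$ tags of stage $j$ altogether, because their representatives have distinct ancestors at time $h_{j-1}$.

Call a block $A$ \emph{long} if $q_j(A)\ge u_j^8$ and $E_j(A)\ge q_j(A)(h_j+2u_j^{-2})$. Let $H_j$ be the event that all long blocks pass test $j$, and that all blocks passing test $j$ satisfy $\tau(A)>h_j$.

\begin{lem}\label{lem:clock}
We have $\P(G_j\setminus H_j)\le e^{-u_j}$.
\end{lem}

\begin{proof}
Condition on the tree, the red mutations and the colours $1,\dots,j-1$. This fixes the tags and the event $G_j$, and $M(A)$ is then a Poisson variable with mean $\mu u^{-2}E(A)$. If $\tau(A)\le h^+$, then $E(A)\le q(A)h^+$. For such a block with $q(A)\ge u^8$, and likewise for a long block, Chernoff's bound shows that the test gives the wrong answer with probability at most
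\[
\exp\Big(-\frac{\mu u^{-6}q(A)}{2(T+1)}\Big)\le e^{-cu^2}.
\]
The test depends only on the set of tags in $A$. These sets are nested or disjoint, so on $G_j$ at most $e^{u+d}$ of them have two or more elements. A union bound ends the proof.
\end{proof}

We now show that long blocks are formed. The tags are born at unknown times, and we use only that their births are adapted. Call an event \emph{big} if $p>p_0$ and \emph{small} otherwise. A tag that has been born is \emph{fresh} as long as its lineage has not been hit by a big event since its birth. A fresh tag is \emph{lonely} if its lineage has not merged, since its birth, with another lineage that meets $[n_j]$. Let $F_t$ and $L_t$ be the numbers of fresh and of lonely tags at time $t$, and let $D_t=F_t-L_t$. Let $B_t$ be the number of lineages that contain a tag which is no longer fresh. With $\beta=R/\bar k$, we say that the time $t$ is \emph{good} if
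\[
L_t\ge\tfrac12e^{u-7d},\qquad D_t\le\frac{8L_t}d,\qquad B_t\le2\beta.
\]
We consider the window
\[
W_j=\Big[h_j+\frac{200}{k(u_j)},\ h_j+\frac{200}{k(u_j)}+w_j\Big].
\]

\begin{lem}\label{lem:good}
For every $t\in W_j$, we have $\P(G'_j,\ t\text{ is not good})\le C/k(u_j)$.
\end{lem}

\begin{proof}
We argue conditionally on $\cf_{h^-}$, on the event $G_j$. Note that $t-h^-\le3d/k$, and put $x=e^{u+d}$. For $h^-\le s\le t$, let $\pi_s$ be the product of the factors $1-p$ over the big events in $(s,t]$. By \eqref{eq:trunc} and \eqref{eq:big}, the variable $-\log\pi_{h^-}$ has mean at most $(\bar k+C)3d/k\le7d/2$ and variance at most $Cd/k$. Therefore
\begin{equation}\label{eq:pi}
\P\big(\pi_{h^-}<e^{-4d}\big)\le C/k.
\end{equation}

We now condition also on the times and sizes of the big events in $(h^-,t]$, but not on their coins. Let $S_s$ be the sum of $\pi_v$ over the tags born at times $v\le s$. Let $S'_s$ be the sum of $\pi_v$ over the tags that cease to be lonely, through a small event, at times $v\le s$. Denote by $\tilde S'$ the compensator of $S'$. At a big event at time $s$, each fresh tag stays fresh with probability $1-p=\pi_{s-}/\pi_s$. Hence
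\begin{equation}\label{eq:mart}
\pi_sF_s-S_s,\qquad\pi_sD_s-S'_s,\qquad S'_s-\tilde S'_s
\end{equation}
are martingales started from zero.

The first two jump only at big events. The conditional variance of such a jump is at most $(\pi_s-\pi_{s-})Q_{s-}$, where $Q$ is the sum over all lineages of the squared number of fresh tags in the lineage. Two fresh tags can only have been joined by a small event, and this happens to a given pair at rate $\Lambda_0=\Lambda((0,p_0])$. So $\E[Q_{s-}]\le x+x^2\Lambda_0(t-h^-)$. The increments of $\pi$ add up to at most one, so the same quantity bounds the second moments of the first two martingales. The jump of $S'$ at a small event is at most the number of merging lineages that meet $[n]$, whose second moment is at most $2x^2p^2$. The third martingale thus has second moment at most $2x^2\Lambda_0(t-h^-)$.

By \eqref{eq:small}, all three second moments are at most $e^{u+11d}$. By Doob's inequality, the martingales in \eqref{eq:mart} stay within $e^{u-8d}$ of zero, except with probability $3e^{27d-u}\le1/k$. Suppose that they do, that $G'_j$ holds and that $\pi_{h^-}\ge e^{-4d}$. Then $S_t\ge e^{u-7d}$, so the martingales stay within $e^{-d}S_t$ of zero. By \eqref{eq:small}, small events end the loneliness of a tag at rate at most $2k/d^2$. Consequently
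\[
\tilde S'_t\le\frac{2k}{d^2}\int_{h^-}^t\pi_sF_s\,ds\le\frac6d(1+e^{-d})S_t.
\]
As $\pi_t=1$, we obtain $D_t\le7S_t/d$ and $L_t\ge(1-8/d)S_t$. This gives the first two conditions for a good time.

Finally, $B$ can increase only at big events, and after such an event it is at most $B-\Bin(B,p)+1$. So it is dominated by the Markov chain $\tilde B$ that makes exactly these transitions and starts from $\lceil\beta\rceil$ at time $h^-$. The generator of this chain maps the function $(b-\beta)^2$ to at most
\[
-2\bar k(b-\beta)^2+R+\bar kb+|\Lambda|b^2\le-\bar k(b-\beta)^2+3\bar k\beta+2|\Lambda|\beta^2.
\]
Hence $\E[(\tilde B_t-\beta)^2]\le1+3\beta+2|\Lambda|\beta^2/\bar k$. By \eqref{eq:big} we have $\beta\ge\bar k/|\Lambda|\ge ck$, and Chebyshev's inequality gives $\P(B_t>2\beta)\le C/k$. Together with \eqref{eq:pi}, this proves the lemma.
\end{proof}

\begin{lem}\label{lem:marked}
We have
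\[
\P\Big(G'_j\cap H_j,\ \sigma_j>h_j+\frac{201}{k(y_j)}\Big)\le\frac C{k(u_j)}+\frac C{y_j^2}.
\]
\end{lem}

\begin{proof}
We work on $G_j$. By Markov's inequality, events with $p_0<p\le2/\beta$ have rate at least $R/2$. Consider one that occurs at a time $t\in W_j$, from a good state. Let $q'$ be the number of lonely tags and $q''$ the number of other tags in the lineages that it hits. Call the event \emph{clean} if it hits none of the $B_{t-}$ lineages, and if
\[
q'\ge pL_{t-}/2,\qquad q''\le4pD_{t-}.
\]
The first requirement has probability at least $(1-p)^{2\beta}\ge e^{-8}$. Given that it holds, the other two concern disjoint sets of coins, and they have probabilities at least $1/2$ and $3/4$. Thus clean events occur at rate at least $cR$ at good times.

A clean event creates a long block $A$. Indeed $q'\ge e^d/4\ge u^8$ and $q''\le64q'/d$. The representatives of the lonely tags have external branches of length $t$, and the other representatives have external branches of length at least $h^-$. Therefore
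\[
\frac{E(A)}{q(A)}\ge t-\frac{64}d(t-h^-)\ge t-\frac{192}k\ge h^++\frac2{u^2}.
\]

It remains to place red mutations on these blocks. Put $\alpha=1/(y^2k)$. We keep a \emph{reserve} of lineages, empty at the start of $W_j$, and we denote its size by $Z_t$. The block created by a clean event enters the reserve if $Z_{t-}<\alpha R$. A lineage leaves the reserve when it merges with another lineage that meets $[n]$, which happens at rate at most $k(u+d)\le2k$. It also leaves when it receives a red mutation, which happens at rate $\mu/2$. Until it leaves, it contains the same tags and so stays long. Let $Y_t$ be the number of lineages that contain a block which has left the reserve through a red mutation. On $H_j$, these lineages are $j$-marked.

The lineages counted by $Y$ or $Z$ are among those counted by $B$, so clean events do not hit them. Since $(1-\alpha)\mu/2-2k\alpha\ge\mu/8$, the process $V=Y+\alpha Z$ has drift at least
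\[
\frac\mu8Z_t+c\alpha R\,\mathbf 1_{\{t\text{ good},\,Z_t<\alpha R\}}-\gamma(Y_t)\ \ge\ c\alpha R\,\mathbf 1_{\{t\text{ good}\}}-\gamma(Y_t).
\]
We stop when $Y\ge e^y$ or when $W_j$ ends. Up to that time $V\le e^y+2+\alpha^2R$, and the integral of $\gamma(Y)$ is at most $we^yk(y)\le e^y$. By optional stopping, the probability that $G_j$ holds, that at least half of $W_j$ consists of good times and that $Y$ stays below $e^y$ is at most
\[
C\,\frac{e^y+\alpha^2R}{\alpha Rw}=C\Big(\frac{y^2e^yk}{Rw}+\frac1{y^2kw}\Big)\le\frac C{y^2},
\]
where we used \eqref{eq:ch1} and $kw\ge1$. By Lemma \ref{lem:good} and Markov's inequality, the probability that $G_j'$ holds and less than half of $W_j$ is good is at most $C/k$. Since $W_j$ ends by time $h^++201/k(y)$, the lemma follows.
\end{proof}

In the last lemma, marked lineages produce the tags of the next stage.

\begin{lem}\label{lem:tags}
Let $j<J$ and write $(u,d,n)=(u_{j+1},d_{j+1},n_{j+1})$. Suppose that $\sigma_j<\infty$ and $e^{u-d}\le\xen{\sigma_j}\le e^{u+d}$. Then, given $\cf_{\sigma_j}$, with probability at least $1-Cu^{-2}$ at least $e^{u-3d}$ tags of stage $j+1$ are born by time $\sigma_j+2/k(u)$.
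\end{lem}

\begin{proof}
Write $y=y_j$. At time $\sigma_j$, let $\mathcal X$ be the set of lineages that meet $[n]$. By \eqref{eq:ch2} we can choose a set $\mathcal Y$ of $\lfloor e^y/2\rfloor$ lineages that are $j$-marked and do not meet $[n]$, and $\mathcal X\cup\mathcal Y$ has at most $e^y$ members. Call a member \emph{untouched} until it merges with another member, which happens at rate at most $k(y)$. With probability at least $1-4u^{-2}$, at least half of $\mathcal X$ and half of $\mathcal Y$ stay untouched for a time $s=u^{-2}/k(y)$.

Call an event a \emph{transfer} if it hits an untouched member of $\mathcal X$, no other lineage that meets $[n]$, and at least one untouched member of $\mathcal Y$. While half of each set is untouched, transfers occur at rate at least
\[
ce^{u-d}\int_{(0,e^{-u-d}]}\min(1,pe^y)\,p\,\nu(dp)\ge ce^{u-d}\big(k(y)-k(u+d)\big)\ge ce^{u-2d}k(y),
\]
by \eqref{eq:ch2}. Denote the last bound by $\rho$. Let $Z_t$ be the number of lineages that contain a block created by a transfer. They are $j$-marked and meet $[n]$. Each transfer increases $Z$ by one, and mergers decrease it at mean speed $\gamma(Z)$. As long as $Z<z:=u^{-4}e^{u-2d}$, this speed is at most $zk(y)\le\rho/2$. By optional stopping, $Z$ reaches $z$ within time $s$, except with probability at most
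\[
4u^{-2}+\frac{2(z+1)}{\rho s}\le Cu^{-2}.
\]

From that moment we follow these $\lceil z\rceil$ lineages for a time $u^{-2}/k(u)$. With probability at least $1-2u^{-2}$, at least half of them merge with none of the others. Given the tree, the number of those that receive a red mutation is binomial, with mean at least $czu^{-4}\ge2e^{u-3d}$. So it is at least $e^{u-3d}$, except with probability at most $u^{-2}$. These mutations define disjoint $j$-certified red clades that meet $[n]$, and each of them contains a tag of stage $j+1$ that is born no later.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tests}]
The event $G'_1$ always holds. On $H_j$, every $j$-certified block satisfies $\tau(A)>h_j$. Hence $\sigma_j\ge h_j$, and no tag of stage $j+1$ is born before $h_j$. By Lemma \ref{lem:clock}, the first bound of Lemma \ref{lem:count} and induction, all the events $G_j$ and $H_j$ hold, except with probability at most
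\[
\sum_{j=1}^J\big(e^{-d_j}+e^{-u_j}\big)\le y^{-2}.
\]
This proves the first assertion.

For $j<J$ we have $201/k(y_j)+2/k(u_{j+1})\le\Delta_{j+1}/2$. Suppose that $G'_j$ holds. Outside the exceptional events of Lemmas \ref{lem:marked} and \ref{lem:count}, we have $\sigma_j\le h_j+201/k(y_j)$ and the hypothesis of Lemma \ref{lem:tags} is satisfied. Outside the exceptional event of that lemma, $G'_{j+1}$ holds. After a last application of Lemma \ref{lem:marked} with $j=J$, the total exceptional probability is at most
\[
y^{-2}+C\sum_{j=1}^J\Big(\frac1{k(u_j)}+\frac1{u_j^2}+\frac1{y_j^2}\Big).
\]
The terms $u_j^{-2}$ and $y_j^{-2}$ add up to at most $C/y$, and $1/k(u_1)\le1/k(y)$. Finally,
\[
\sum_{j=2}^J\frac1{k(u_j)}=\sum_{j=2}^J\frac{\Delta_j}{d_j}\le\frac T{(\log y)^2}.
\]
This proves the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsubsection*{Part (i) without dust}
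Assume \eqref{eq:trunc} for the moment, and fix $r\in\N$ and $\delta>0$. By Lemma \ref{lem:chain} there is a chain with span at least $T$ whose level $y$ satisfies $e^y\ge r$ and $201/k(y)\le\delta$. For each multiple $h$ of $\delta$ in $(0,T]$, we run the tests of Section \ref{sec:tests}, with the corresponding values of $N$ and $J$. For a mutation $m$, let $\hat a(m)$ be the largest $h$ for which $A(m)\cap[N]$ is $J$-certified, and let $\hat a(m)=0$ if there is none. This number is computed from the sequences, and it depends only on the history up to time $a(m)$.

Let $\mathcal E\in\cf_T$ be the event that some mutation $m$ with $a(m)\le T$ and $A(m)\cap[r]\ne\emptyset$ violates
\begin{equation}\label{eq:sand}
a(m)-3\delta\le\hat a(m)\le\tau(A(m)).
\end{equation}
By Proposition \ref{prop:tests}, the right inequality holds for all $m$, except with probability at most $T/(\delta y^2)$. The left one is trivial when $a(m)\le3\delta$. For $t\in(3\delta,T]$, consider the tests for the multiple $h$ of $\delta$ in $(t-3\delta,t-2\delta]$. A mutation that falls at time $t$ on a $J$-marked lineage satisfies the left inequality. By the strong Markov property, the time after $\sigma_J$ until the lineage of a given individual in $[r]$ is $J$-marked is stochastically at most $\zeta_y$, the length of one external branch in a sample of size $\lceil e^y\rceil$. Mutations fall on this lineage at rate $\mu$. Taking the expected number of those that fall while it is not marked, and using Proposition \ref{prop:tests}, we obtain
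\begin{equation}\label{eq:err}
\P(\mathcal E)\le\frac T{\delta y^2}+\mu rT\Big(\frac C{k(y)}+\frac C{(\log y)^2}+\P(\zeta_y>\delta)\Big).
\end{equation}
As $y\to\infty$, $\P(\zeta_y>\delta)$ decreases to the probability that $\{1\}$ is a block of $\Pi_\delta$, which is zero. Hence $\P(\mathcal E)\to0$.

For general $\Lambda$, we use the tests designed for its restriction to $(0,1-\varepsilon_0]$, which also has no dust and stays infinite. The two coalescents agree up to time $T$ unless an event larger than $1-\varepsilon_0$ occurs. Since $\mathcal E\in\cf_T$, the bound \eqref{eq:err} for the restricted measure remains valid after adding
\begin{equation}\label{eq:extra}
T\nu((1-\varepsilon_0,1)).
\end{equation}
We now choose $T$ and $r$ such that $a_i\le T$ and $m_i$ segregates in $[r]$ with probability close to one. Then we take $\varepsilon_0$ and $\delta$ small, and finally $y$ large. By \eqref{eq:sand} and $\tau_i\le a_i$, both $a_i$ and $\tau_i$ are limits in probability of one sequence of $\cd_\infty$-measurable variables. So they are a.s. equal, and they are determined by the sequences.

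\subsubsection*{Part (i) with dust}
Now each lineage is hit at the finite rate $\int p\,\nu(dp)$. Condition on the times and sizes of all events. For $l\in\N$, let $e_l$ be the first event that hits $l$. The probability that $e_l$ is a given event $(t,p)$ equals
\[
p\prod_{(t',p'):\,t'<t}(1-p')>0,
\]
so every event merges infinitely many singletons. Let $K_l$ be the number of mutations with $A(m)=\{l\}$. It is $\cd_\infty$-measurable, and given $e_l=(t,p)$ it is a Poisson variable with mean $\mu t$. The pairs $(e_l,K_l)$ are i.i.d. with values in a countable set, so their empirical laws converge a.s. in total variation.

A block $A$ with more than one element is the union of the sets $\{l:e_l=e\}$ over a family of events $e$. This family contains the event at time $\tau(A)$ that formed $A$, and no later one. Hence the empirical law of $(K_l,l\in A\cap[n])$ converges to a mixture of Poisson laws, and $\mu\tau(A)$ is the largest point in the support of the mixing measure. The generating function of a Poisson mixture determines the mixing measure. So $\tau_i$ is determined by the sequences when $A(m_i)$ is not a singleton, and otherwise $\tau_i=0$.

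\subsubsection*{Part (ii)}
If the coalescent has dust or comes down from infinity, each segregating mutation lies on a branch of $\Pi$ with positive and finite length. The data reveal at most the sites of the mutations on each branch. Given $\Pi$ and $\cd_\infty$, the age $a_i$ is therefore uniform on its branch. This proves the assertions about $a_i$.

Suppose now that the coalescent comes down from infinity. Then $A(m_i)$ is not a singleton, so $\tau_i>0$. Let $s_l$ be the first time with at most $l$ blocks, and let $\eta_l$ be the time from $s_l$ to the next merger. Let $\mathcal G_l$ be the $\sigma$-field generated by the history up to $s_l$, the sites and carriers of the mutations in $(s_l,s_l+\eta_l)$, and the history from $s_l+\eta_l$ on, with time counted from that moment. It contains $\cd_\infty$. When $\Pi_{s_l}$ has at least two blocks, the strong Markov property shows that $\eta_l$ has a gamma law given $\mathcal G_l$. The event $\{\tau_i>s_l\}$ belongs to $\mathcal G_l$, and on it $\tau_i-\eta_l$ is $\mathcal G_l$-measurable. Hence $\P(\tau_i=S,\ \tau_i>s_l)=0$ for every $\cd_\infty$-measurable $S$. Since $s_l\to0$, we get $\P(\tau_i=S)=0$ for all such $S$. This means that the conditional law of $\tau_i$ has a.s. no atoms. \qed

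\subsection{Proof of Theorem \ref{th:rate}}

For the Lebesgue measure restricted to $(0,1-\varepsilon_0]$, we have $k(u)=u+1+\log(1-\varepsilon_0)$ and $R\ge1/(2p_0)$ for large $u$, and a chain can be written down directly. Let $U=\log n$, $c_0=e^{-101T}$ and
\[
d_j=d=(\log U)^2,\qquad u_j=U-100jd,\qquad y_j=u_j-50d,
\]
for all $j\ge1$ such that $u_j\ge c_0U$. For large $n$, conditions \eqref{eq:scale}, \eqref{eq:ch1} and \eqref{eq:ch2} hold. The span converges to $\frac1{100}\log(1/c_0)>T$, and the level $y$ is at least $\frac12c_0\log n$. Since $N\le n$, the tests use only $\cd_n$.

Take $\delta=K/\log n$ with $K\ge500/c_0$, so that $201/k(y)\le\delta$ for large $n$. Freund and M\"ohle \cite{FM09} proved that, in the Bolthausen-Sznitman coalescent, the length of one external branch in a sample of size $l$, multiplied by $\log l$, converges in law to a standard exponential variable. An event larger than $1-\varepsilon_0$ occurs before time $\delta$ with vanishing probability, so $\limsup_n\P(\zeta_y>\delta)\le e^{-c_0K/2}$ for the restricted measure as well. By \eqref{eq:err} and \eqref{eq:extra},
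\[
\limsup_{n\to\infty}\P(\mathcal E)\le T\nu((1-\varepsilon_0,1))+\mu rTe^{-c_0K/2}.
\]
Given $\eta>0$, we choose $T$ and $r$, then $\varepsilon_0$, and then $K$. We obtain $\cd_n$-measurable estimators $\hat a$ such that $\P(|\hat a-a_i|>3\delta)\le\eta$ for large $n$. By Markov's inequality, with probability at least $1-2\eta$ the conditional law of $a_i$ given $\cd_n$ puts more than half of its mass within $3\delta$ of $\hat a$. Its medians then lie there too, so
\[
\P\Big(\big|\hat a^{(n)}_i-a_i\big|>\frac{6K}{\log n}\Big)\le3\eta.
\]
This proves tightness.

For the lower bound, a lineage of $\Pi^{(n)}$ merges at rate at most $1+\log n$. So for large $n$, the expected number of mutations that are younger than $T$, are carried by a member of $[r]$, and lie on a branch of $\Pi^{(n)}$ shorter than $\sqrt\varepsilon/\log n$ is at most $2\mu rT\sqrt\varepsilon$. Given $\cd_n$ and $\Pi^{(n)}$, the age of a segregating mutation is uniform on its branch. Hence
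\begin{align*}
\P\Big(\big|\tilde a^{(n)}-a_i\big|\le\frac\varepsilon{\log n}\Big)&\le\P\big(a_i>T\text{ or $m_i$ does not segregate in }[r]\big)\\
&\quad+2(\mu rT+1)\sqrt\varepsilon.
\end{align*}
We let $n\to\infty$, then $\varepsilon\to0$, and then $T,r\to\infty$. \qed

\section{Application to population genetics}\label{sec:app}

An event $(t,p)$ of the Poisson construction means that, at time $t$ before the present, the offspring of one individual replaced a fraction $p$ of the population. In models of rapid adaptation, it corresponds to the rise of an exceptionally fit family. Without dust, no mutation marks the branch that starts at such an event, because this branch has length zero in the infinite tree. The dated mutations nevertheless reveal all these events.

\begin{prop}
If the coalescent stays infinite, then the point process of all events $(t,p)$ is determined by the sequences.
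\end{prop}

\begin{proof}
With dust, the argument of Section \ref{sec:main} applied to $A=\N$ recovers the conditional law of the time of $e_1$, given the events. Its survival function at $t$ is the product of the factors $1-p$ over the events up to time $t$, and its jumps give all the events.

Suppose that there is no dust. By Theorem \ref{th:main} we may use the ages of all mutations. For a compact interval $I\subset(0,T)$ with distinct rational endpoints, let $p_I$ be the size of the largest event in $I$. Events larger than any given size are locally finite, so the variables $p_I$ determine the point process. It is enough to approximate each $p_I$ in probability, and as in Section \ref{sec:main} we may assume \eqref{eq:trunc} for this purpose.

By Lemma \ref{lem:chain} there are scales $(u,d)$ with $u\to\infty$. Put $v=u^{-3}$. For each multiple $t$ of $v$ in $I$, let $n=n(u,t)$. Let $M^-_t$ and $M^+_t$ be the numbers of mutations that have a carrier in $[n]$ and an age in $(t,t+v]$ and $(t+2v,t+3v]$, respectively. By Lemma \ref{lem:count}, with probability tending to one, $\xen{}$ stays in $[e^{u-d},e^{u+d}]$ during $[t,t+3v]$ for all these $O(u^3)$ values of $t$. Given the tree, the $M^\pm_t$ are then Poisson variables with means at least $\mu ve^{u-d}$. So, uniformly in $t$ and in probability,
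\begin{equation}\label{eq:ratio}
\frac{\xen{t+3v}}{\xen t}-o(1)\le\frac{M^+_t}{M^-_t}\le\frac{\xen{t+2v}}{\xen{t+v}}+o(1).
\end{equation}

Fix $0<\delta<\eta$. There are finitely many events larger than $\delta$ before time $T$. With probability tending to one, they are more than $3v$ away from each other and from the endpoints of $I$. Each of them concerns at most three values of $t$, and by the law of large numbers it multiplies the corresponding block counts by $1-p+o(1)$. Now consider the sum of the relative decrements of $\xen{}$ caused by the other events in $[t,t+3v]$. By \eqref{eq:gk} and \eqref{eq:xi}, when $\xen t\le e^{u+d}$ its compensator is at most $3vk(u+d)=o(1)$, and its martingale part has variance at most $3v\Lambda((0,\delta])$. The probability that this sum exceeds $\eta$ for some $t$ is therefore at most $C\Lambda((0,\delta])/\eta^2+o(1)$.

We let $u\to\infty$, then $\delta\to0$, and then $\eta\to0$. By \eqref{eq:ratio},
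\[
\min_t\frac{M^+_t}{M^-_t}\xrightarrow[u\to\infty]{\P}1-p_I,
\]
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL10} J. Berestycki, N. Berestycki and V. Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38 (2010), 207--233.

\bibitem{BBS13} J. Berestycki, N. Berestycki and J. Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.} 41 (2013), 527--618.

\bibitem{BBS11} M. Birkner, J. Blath and M. Steinr\"ucken. Importance sampling for Lambda-coalescents in the infinitely many sites model. \emph{Theor. Popul. Biol.} 79 (2011), 155--173.

\bibitem{BS98} E. Bolthausen and A.-S. Sznitman. On Ruelle's probability cascades and an abstract cavity method. \emph{Comm. Math. Phys.} 197 (1998), 247--276.

\bibitem{BDMM07} \'E. Brunet, B. Derrida, A. H. Mueller and S. Munier. Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization. \emph{Phys. Rev. E} 76 (2007), 041104.

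\bibitem{DM13} J.-S. Dhersin and M. M\"ohle. On the external branches of coalescents with multiple collisions. \emph{Electron. J. Probab.} 18 (2013), no. 40.

\bibitem{DK19} C. S. Diehl and G. Kersting. Tree lengths for general $\Lambda$-coalescents and the asymptotic site frequency spectrum around the Bolthausen-Sznitman coalescent. \emph{Ann. Appl. Probab.} 29 (2019), 2700--2743.

\bibitem{Eld12} B. Eldon. Age of an allele and gene genealogies of nested subsamples for populations admitting large offspring numbers. arXiv:1212.1792.

\bibitem{Fel06} J. Felsenstein. Accuracy of coalescent likelihood estimates: do we need more sites, more sequences, or more loci? \emph{Mol. Biol. Evol.} 23 (2006), 691--700.

\bibitem{Fre20} F. Freund. Multiple-merger genealogies: models, consequences, inference. arXiv:2010.12271.

\bibitem{FM09} F. Freund and M. M\"ohle. On the time back to the most recent common ancestor and the external branch length of the Bolthausen-Sznitman coalescent. \emph{Markov Process. Related Fields} 15 (2009), 387--416.

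\bibitem{GT99} R. C. Griffiths and S. Tavar\'e. The ages of mutations in gene trees. \emph{Ann. Appl. Probab.} 9 (1999), 567--590.

\bibitem{KPS14} G. Kersting, J. C. Pardo and A. Siri-J\'egousse. Total internal and external lengths of the Bolthausen-Sznitman coalescent. \emph{J. Appl. Probab.} 51A (2014), 73--86.

\bibitem{KO73} M. Kimura and T. Ohta. The age of a neutral mutant persisting in a finite population. \emph{Genetics} 75 (1973), 199--212.

\bibitem{KJS18} J. Koskela, P. A. Jenkins and D. Span\`o. Bayesian non-parametric inference for $\Lambda$-coalescents: posterior consistency and a parametric method. \emph{Bernoulli} 24 (2018), 2122--2153.

\bibitem{NH13} R. A. Neher and O. Hallatschek. Genealogies of rapidly adapting populations. \emph{Proc. Natl. Acad. Sci. USA} 110 (2013), 437--442.

\bibitem{Pit99} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999), 1870--1902.

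\bibitem{Sag99} S. Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36 (1999), 1116--1125.

\bibitem{Sch00} J. Schweinsberg. A necessary and sufficient condition for the $\Lambda$-coalescent to come down from infinity. \emph{Electron. Comm. Probab.} 5 (2000), 1--11.

\bibitem{TPSOF00} R. Thomson, J. K. Pritchard, P. Shen, P. J. Oefner and M. W. Feldman. Recent common ancestry of human Y chromosomes: evidence from DNA sequence data. \emph{Proc. Natl. Acad. Sci. USA} 97 (2000), 7360--7365.

\bibitem{WD99} C. Wiuf and P. Donnelly. Conditional genealogies and the age of a neutral mutant. \emph{Theor. Popul. Biol.} 56 (1999), 183--201.

\end{thebibliography}

\end{document}
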